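\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\eHK}[1]{e_{\mathrm{HK}}\left(#1\right)}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjectureintro}{Conjecture}
\newtheorem*{theoremintro}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title[The Strong Watanabe--Yoshida conjecture for complete intersections]
{A short proof of the Strong Watanabe--Yoshida conjecture for complete intersections}
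\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Castillo-Rey's theorem that, among singular complete intersections of dimension at least two, the least Hilbert--Kunz multiplicity is attained only by the $A_1$ singularity, and the next value by the $A_2$ singularity. The argument is the same in all positive characteristics, and it requires computing neither multiplicity.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
For a Noetherian local ring $(R,\m,k)$ of characteristic $p>0$ and dimension $d$, and a power $q=p^e$, write $\m^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $\m$. The Hilbert--Kunz function and multiplicity of $R$ are
\[
\HK_e(R):=\operatorname{length}\left(R/\m^{[p^e]}\right)
\qquad\text{and}\qquad
\eHK{R}:=\lim_{e\to\infty}\frac{\HK_e(R)}{p^{ed}}.
\]
The function goes back to Kunz \cite{Ku69}, and the existence of the limit is a theorem of Monsky \cite{Mo83}. Among formally unmixed rings, the value $\eHK{R}=1$ singles out the regular ones \cite{WY00}, so one may ask which singularities come closest to it.

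The candidates are defined by the polynomials
\[
Q_d:=\begin{cases}
x_0x_1+\dots+x_{d-1}x_d & (d\text{ odd}),\\
x_0x_1+\dots+x_{d-2}x_{d-1}+x_d^2 & (d\text{ even}),
\end{cases}
\qquad\qquad P_d:=Q_{d-1}+x_d^3,
\]
where $d\geq 0$ and $Q_{-1}=0$. The rings
\[
R_{p,d}:=\mathbb{F}_p[[x_0,\dots,x_d]]/(Q_d)
\qquad\text{and}\qquad
S_{p,d}:=\mathbb{F}_p[[x_0,\dots,x_d]]/(P_d)
\]
are the standard $A_1$ and $A_2$ singularities. We call $R$ \emph{an $A_1$ singularity} if, for a coefficient field $k\subset\widehat R$, we have $\widehat R\,\widehat\otimes_k\,\overline{k}\cong R_{p,d}\,\widehat\otimes_{\mathbb{F}_p}\overline{k}$. For algebraically closed $k$ this reads $\widehat R\cong R_{p,d}\,\widehat\otimes_{\mathbb{F}_p}k$. For other fields, the passage to $\overline k$ cannot be omitted from the statements below, as we explain at the end of Section \ref{sec:ci}.

\begin{conjectureintro}[Strong Watanabe--Yoshida conjecture, \cite{WY05}; see also \cite{CR25}]
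If $R$ is a formally unmixed, non-regular local ring of characteristic $p>0$ and dimension $d\geq 2$, then $\eHK{R}\geq\eHK{R_{p,d}}$, with equality only when $R$ is an $A_1$ singularity.
\end{conjectureintro}

For the low-dimensional cases we refer to \cite{WY05,AE13,AC24,CR25}, and for the dependence of $\eHK{R_{p,d}}$ on $p$ to \cite{PSSY25,Me25,Me26}. The first result on complete intersections of arbitrary dimension was the following.

\begin{theoremintro}[Enescu--Shimomoto, \cite{ES05}, Theorems 3.4 and 4.6]
For $p>2$, every non-regular complete intersection $R$ of dimension $d \geq 2$ satisfies $\eHK{R}\geq\eHK{R_{p,d}}$. If $p>3$ and $R$ is a singular hypersurface other than an $A_1$ singularity, then $\eHK{R}\geq\eHK{S_{p,d}}\geq\eHK{R_{p,d}}$.
\end{theoremintro}

Castillo-Rey completed the picture with the main theorem of \cite{CR25}, which we prove again here.

\begin{maintheorem}[Corollary \ref{cor:main}]\label{th:A}
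A non-regular complete intersection $R$ of characteristic $p>0$ and dimension $d\geq 2$ either is an $A_1$ singularity or satisfies
\[
\eHK{R}\geq\eHK{S_{p,d}}>\eHK{R_{p,d}}.
\]
Consequently, complete intersections satisfy the Strong Watanabe--Yoshida conjecture.
\end{maintheorem}

Most of the work in \cite{CR25} goes into the strict inequality. It is obtained there from three separate computations, based on the representation ring of Han and Monsky \cite{HM93}: estimates on the structure constants for $p>3$, and closed formulas for $p=3$ and for $p=2$. The limiting version as $p\to\infty$ is derived in \cite{CR26}, also from explicit formulas. We replace these computations with two observations.
\begin{enumerate}
\item The Hilbert--Kunz function of $uv+f$ is a sum, with positive coefficients, of the colengths of the ideals $\m^{[q]}+(f^a)$, $1\leq a\leq q$. Since $P_{d-2}$ deforms to $Q_{d-2}$, the sums for $P_d$ and $Q_d$ can be compared term by term.
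\item By the flatness of Frobenius, one strict inequality between two such terms, at one value of $q$, forces a strict inequality in the limit.
\end{enumerate}
In the end, the only numerical input is that $3>2$ in dimension zero and that $2q>2q-1$ in dimension one. The closed formulas of \cite{CR25}, which are of independent interest, are neither used nor recovered.

The formula in (1) is known. It is an instance of the calculus of \cite{HM93}, and Monsky used it to study hypersurfaces $uv+f$ in \cite{Mo08,Mo09}. In \cite{Me25}, Meng obtains strict inequalities by integrating pointwise inequalities between normalised colengths, in order to compare a fixed characteristic with the limit $p\to\infty$. Our contribution is to combine the formula with the deformation of $A_2$ to $A_1$. For the first inequality of Theorem \ref{th:A} we keep the deformation strategy of \cite{ES05} and \cite{CR25}, in a shortened form that needs no case distinction on $p$. Apart from textbook commutative algebra, the proof relies only on the existence of $e_{\mathrm{HK}}$ and on the flatness of Frobenius over a regular ring.

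Section \ref{sec:prelim} collects the facts on colengths and normal forms that we need, with proofs. The strict inequality is established in Section \ref{sec:strict}. In Section \ref{sec:ci} we deform an arbitrary singular complete intersection that is not $A_1$ to the $A_2$ singularity, and deduce Theorem \ref{th:A}.

\section{Colengths and normal forms}\label{sec:prelim}
Everything in this section is standard. We treat colengths in \S\ref{ss:colengths}, and in \S\ref{ss:normal} we show how to recognise $Q_d$ and $P_d$ from their terms of low degree. Throughout, $K$ is a field of characteristic $p$, the letters $q,q_0,r$ stand for powers of $p$, and $\m$ is the maximal ideal of the power series ring at hand. By \emph{coordinates} on such a ring we mean a regular system of parameters.

\subsection{Colengths}\label{ss:colengths}
Let $A=K[[x_1,\dots,x_n]]$ with $n\geq1$.

\begin{definition}
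For $f_1,\dots,f_c\in \m$, put
\[
\ell_q(f_1,\dots,f_c):=\dim_K A/\big(\m^{[q]}+(f_1,\dots,f_c)\big).
\]
Two series $f,g\in\m$ are \emph{contact equivalent}, written $f\sim g$, if some $K$-algebra automorphism of $A$ takes $f$ to a unit multiple of $g$.
\end{definition}

Thus $\ell_{p^e}(f_1,\dots,f_c)=\HK_e(A/(f_1,\dots,f_c))$. These numbers are unaffected by extending $K$, and $f\sim g$ implies $\ell_q(f^a)=\ell_q(g^a)$ for all $q$ and all $a\geq1$.

\begin{lemma}\label{lm:colength}
For $f,g\in\m$ we have
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell_q(f)\leq\ell_q(fg)\leq\ell_q(f)+\ell_q(g)$;
\item $\ell_{qr}(f^r)=r^n\,\ell_q(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $M=A/\m^{[q]}$, part (a) follows from the exact sequence
\[
M/gM\xrightarrow{\ f\ }M/fgM\longrightarrow M/fM\longrightarrow0.
\]
For (b), let $J=\m^{[q]}+(f)$. The Frobenius endomorphism of a regular ring is flat \cite{Ku69}. Hence base change along the $r$-th power map turns a composition series of $A/J$ into a filtration of $A/J^{[r]}$ with $\ell_q(f)$ factors, each isomorphic to $A/\m^{[r]}$. Finally, $J^{[r]}=\m^{[qr]}+(f^r)$ and $\dim_K A/\m^{[r]}=r^n$.
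\end{proof}

We deform over a transcendental parameter, which makes semicontinuity a statement about the rank of a matrix.

\begin{lemma}[Semicontinuity]\label{lm:usc}
Let $F_1,\dots,F_c\in\m A[t]$, and let $f_i\in A$ be the value of $F_i$ at $t=0$. Regarding the $F_i$ as power series over $\overline{K(t)}$, we have
\[
\ell_q(f_1,\dots,f_c)\geq\ell_q(F_1,\dots,F_c)\qquad\text{for every }q.
\]
\end{lemma}
\begin{proof}
Let $M=A/\m^{[q]}$. In the monomial basis, the map $(F_1,\dots,F_c)\colon M[t]^{c}\to M[t]$ is a matrix over $K[t]$. The left-hand side is $q^n$ minus its rank at $t=0$, and the right-hand side is $q^n$ minus its rank over $\overline{K(t)}$. A minor that does not vanish at $t=0$ is a nonzero polynomial.
\end{proof}

\subsection{Recognising the \texorpdfstring{$A_1$ and $A_2$}{A1 and A2} singularities}\label{ss:normal}
In this subsection $K$ is algebraically closed. A quadratic form $Q$ has the polar form $B(\xi,\eta)=Q(\xi+\eta)-Q(\xi)-Q(\eta)$. We call $Q$ \emph{degenerate} if there is a vector $\xi\neq0$ with $Q(\xi)=0$ and $B(\xi,\cdot)=0$. Equivalently, $Q$ and its partial derivatives have a common nontrivial zero.

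\begin{lemma}\label{lm:forms}
Let $Q$ be a quadratic form in $x_0,\dots,x_d$ over $K$, with $d\geq 0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Q$ is nondegenerate, a linear change of variables takes it to $Q_d$.
\item The form $Q+tQ_d$ over $\overline{K(t)}$ is nondegenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear for $d=0$. For $d\geq1$, choose $\xi\neq0$ with $Q(\xi)=0$, and then $\eta$ with $B(\xi,\eta)=1$. After replacing $\eta$ by $\eta-Q(\eta)\xi$, we also have $Q(\eta)=0$. Splitting off the plane spanned by $\xi$ and $\eta$ gives $Q=x_0x_1+Q'(x_2,\dots,x_d)$ with $Q'$ nondegenerate, and we conclude by induction.

(b) For $G=Q_d$, the forms $G$ and $x_i\,\partial G/\partial x_j$ span the space of all quadratic forms. This is the nonvanishing of a minor, so it persists for $G=Q_d+t^{-1}Q$. Hence the latter form and its partial derivatives have no common nontrivial zero.
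\end{proof}

The next statement belongs to the classification of simple singularities \cite{GK90}, and the first step of its proof is the usual splitting lemma (see \cite{GP25}).

\begin{proposition}\label{pr:normal}
Let $f\in\m^2\subset K[[x_0,\dots,x_d]]$ have quadratic part $Q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Q$ is nondegenerate, then $f\sim Q_d$.
\item If $Q$ is a nondegenerate form in $x_0,\dots,x_{d-1}$ (meaning $Q=0$ when $d=0$), and $x_d^3$ has a nonzero coefficient in $f$, then $f\sim P_d$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lm:forms}(a) we may assume that $Q=Q_d$ in case (a) and that $Q=Q_{d-1}$ in case (b). In case (b) only $x_0,\dots,x_{d-1}$ are changed, so the coefficient of $x_d^3$ is preserved. We use induction on $d$. For $d=0$, the series $f$ is a unit times $x_0^2$ or $x_0^3$, respectively.

Suppose that $d\geq1$ in case (a), or $d\geq2$ in case (b). Put $u=x_0$, $v=x_1$ and $z=(x_2,\dots,x_d)$. Then
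\begin{equation}\label{eq:split}
f=uv+g(z)+ua+vb,\qquad a,b\in\m^j,
\end{equation}
with $j=2$ and $g=f(0,0,z)$. Given any expression \eqref{eq:split} with $j\geq2$, pass to the coordinates $u'=u+b$, $v'=v+a$, $z$, in which $f=u'v'+g(z)-ab$. Expanding $ab\in\m^{2j}$ in these coordinates gives a new expression \eqref{eq:split}, with $j$ replaced by $2j-1>j$ and with $g$ altered by an element of $\m^{2j}$. The process converges $\m$-adically to coordinates $U,V,z$ such that
\[
f=UV+h(z),\qquad h\equiv f(0,0,z)\pmod{\m^4}.
\]
If $d=1$, then $h=0$ and we are done. Otherwise $h$ satisfies the same hypothesis as $f$, in two fewer variables. By induction, a change of the coordinates $z$ gives $h=\varepsilon H$, where $\varepsilon$ is a unit and $H$ is $Q_{d-2}$ or $P_{d-2}$, respectively. Then $\varepsilon^{-1}f=(\varepsilon^{-1}U)V+H$, as required.

There remains case (b) with $d=1$. Write $w=x_0$, $z=x_1$ and $J=w^2\m+\m^4$. Then $f\equiv w^2+bwz^2+cz^3\pmod J$, where $b,c\in K$ and $c\neq0$. In the coordinates $W=w-bz^2$ and $Z=z+(b/c)w$ we have
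\[
W^2+cZ^3\equiv(w^2-2bwz^2)+(cz^3+3bwz^2)\equiv f\pmod J,
\]
and $J=W^2\m+\m^4\subset W^2\m+Z^3\m$. So $f=\alpha W^2+\beta Z^3$ for some units $\alpha$ and $\beta$, and therefore
\[
\alpha^3\beta^2f=(\alpha^2\beta W)^2+(\alpha\beta Z)^3.\qedhere
\]
\end{proof}

\section{Comparing the \texorpdfstring{$A_1$ and $A_2$}{A1 and A2} singularities}\label{sec:strict}
In \S\ref{ss:uv} we show that adding $uv$ to two equations converts a difference between their Hilbert--Kunz functions into a difference between multiplicities, provided that the colengths of their powers are comparable. We apply this to $P_{d-2}$ and $Q_{d-2}$ in \S\ref{ss:main}.

\subsection{Hypersurfaces of the form \texorpdfstring{$uv+f$}{uv+f}}\label{ss:uv}
Let $A=K[[x_1,\dots,x_n]]$ with $n\geq1$, and let $u,v$ be new variables. For $f\in A$, the colength $\ell_q(uv+f)$ is taken in $A[[u,v]]$, and $\ell_q(f^a)$ is taken in $A$.

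\begin{lemma}[cf. \cite{HM93,Mo08,Mo09}]\label{lm:uv}
For every $f\in\m$,
\[
\ell_q(uv+f)=q^n+2\sum_{a=1}^{q-1}\ell_q(f^a).
\]
\end{lemma}
\begin{proof}
Let $M=A/\m^{[q]}$, and make $M[u,v]/(u^q,v^q)$ into an $M[T]$-module by letting $T$ act as $uv$. Sort the monomials $u^iv^j$ according to $i-j$, as in \cite[Lemma 3.1]{CR25}. This writes the module as the direct sum of the cyclic submodules generated by $1$, and by $u^{q-a}$ and $v^{q-a}$ for $1\leq a\leq q-1$. The first is isomorphic to $M[T]/(T^q)$, and the two with index $a$ are isomorphic to $M[T]/(T^a)$. Modulo $T+f$ they become $M/f^qM=M$ and $M/f^aM$, respectively.
\end{proof}

\begin{proposition}\label{pr:gap}
Let $f,g\in\m$ be nonzero, and suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell_q(g^a)\geq\ell_q(f^a)$ for all $q$ and all $a\geq1$;
\item $\ell_{q_0}(g)>\ell_{q_0}(f)$ for some $q_0$.
\end{enumerate}
Then
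\[
\eHK{A[[u,v]]/(uv+g)}>\eHK{A[[u,v]]/(uv+f)}.
\]
\end{proposition}
\begin{proof}
We have $q_0\geq2$, because $\ell_1(f)=\ell_1(g)=1$. Since $A/(f)$ has dimension $n-1$, there is a constant $C\geq1$ such that $\ell_{q_0r}(f)\leq Cr^{n-1}$ for all $r$.

Fix $r$ and put $q=q_0r$. By (ii) and Lemma \ref{lm:colength}(b),
\[
\ell_q(g^r)-\ell_q(f^r)=r^n\big(\ell_{q_0}(g)-\ell_{q_0}(f)\big)\geq r^n.
\]
Half of this difference survives for all nearby exponents. Indeed, for every integer $j$ with $0\leq j\leq r/(2C)$, Lemma \ref{lm:colength}(a) gives
\[
\ell_q(g^{r+j})-\ell_q(f^{r+j})\ \geq\ \ell_q(g^r)-\ell_q(f^r)-j\,\ell_q(f)\ \geq\ r^n-jCr^{n-1}\ \geq\ \frac{r^n}{2}.
\]
There are at least $r/(2C)$ such integers $j$, and each satisfies $r+j\leq 3r/2<q$. Now apply Lemma \ref{lm:uv} to $g$ and to $f$, and subtract. The remaining exponents contribute nonnegative terms by (i), so
\[
\ell_q(uv+g)-\ell_q(uv+f)\ \geq\ 2\cdot\frac{r}{2C}\cdot\frac{r^n}{2}\ =\ \frac{q^{n+1}}{2Cq_0^{\,n+1}}.
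\]
Both hypersurfaces have dimension $n+1$. Dividing by $q^{n+1}$ and letting $r\to\infty$ proves the claim.
\end{proof}

\begin{remark}
The proof can be read in terms of the continuous function $\varphi_f$ on $[0,1]$ with $\varphi_f(a/q)=q^{-n}\ell_q(f^a)$, studied by Monsky and Teixeira \cite{MT06}. Lemma \ref{lm:uv} says that the Hilbert--Kunz multiplicity of $uv+f$ is $2\int_0^1\varphi_f$. The hypotheses of the proposition say that $\varphi_g\geq\varphi_f$, with strict inequality at $1/q_0$.
\end{remark}

\subsection{The strict inequality}\label{ss:main}
We work over $K=\overline{\mathbb{F}}_p$. For $d\geq2$ we have, after renaming the variables,
\begin{equation}\label{eq:rec}
Q_d=uv+Q_{d-2}\qquad\text{and}\qquad P_d=uv+P_{d-2}.
\end{equation}

\begin{lemma}\label{lm:compare}
For every $d\geq0$, the following hold in $K[[x_0,\dots,x_d]]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell_q(P_d^a)\geq\ell_q(Q_d^a)$ for all $q$ and all $a\geq1$.
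\item $\ell_q(P_d)>\ell_q(Q_d)$ for all $q\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The quadratic part of $P_d+tQ_d$ is nondegenerate over $\overline{K(t)}$ by Lemma \ref{lm:forms}(b). So $P_d+tQ_d\sim Q_d$ by Proposition \ref{pr:normal}(a), and Lemma \ref{lm:usc} gives
\[
\ell_q(P_d^a)\geq\ell_q\big((P_d+tQ_d)^a\big)=\ell_q(Q_d^a).
\]

(ii) For $d=0$ we have $\ell_q(x_0^3)=3$ and $\ell_q(x_0^2)=2$. For $d=1$ we have $\ell_q(x_0x_1)=2q-1$, whereas $\ell_q(x_0^2+x_1^3)$ is the colength of $(s^{2q},s^{3q})=(s^{2q})$ in $K[[s^2,s^3]]$, which is $2q$. For $d\geq2$, combine \eqref{eq:rec}, Lemma \ref{lm:uv} and (i), keeping only the term $a=1$:
\[
\ell_q(P_d)-\ell_q(Q_d)\geq2\big(\ell_q(P_{d-2})-\ell_q(Q_{d-2})\big).
\]
The right-hand side is positive by induction.
\end{proof}

\begin{theorem}\label{th:strict}
We have $\eHK{S_{p,d}}>\eHK{R_{p,d}}$ for all primes $p$ and all $d\geq2$.
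\end{theorem}
\begin{proof}
By Lemma \ref{lm:compare}, Proposition \ref{pr:gap} applies to $f=Q_{d-2}$ and $g=P_{d-2}$. In view of \eqref{eq:rec}, its conclusion is the desired inequality.
\end{proof}

\section{The conjecture for complete intersections}\label{sec:ci}
It remains to bound $\eHK{R}$ from below. As in \cite{ES05} and \cite[\S4]{CR25}, we add linear terms to all the equations but one, so as to reach a hypersurface, and then deform that hypersurface. The linear terms are chosen so that the quadratic part of the last equation becomes degenerate. The resulting bound holds for the whole Hilbert--Kunz function.

\begin{theorem}\label{th:deform}
Let $(R,\m,k)$ be a non-regular complete intersection of characteristic $p$ and dimension $d\geq1$. If $R$ is not an $A_1$ singularity, then $\HK_e(R)\geq\HK_e(S_{p,d})$ for every $e$.
\end{theorem}
\begin{proof}
Choose a coefficient field and a minimal Cohen presentation of $\widehat R$. Since $R$ is a non-regular complete intersection, this expresses $\widehat R$ as the quotient of a power series ring over $k$ in $d+c$ variables by $c\geq1$ elements $f_1,\dots,f_c$ of order at least two \cite[Theorems 21.2 and 28.3]{Ma86}. Extend scalars to $K=\overline k$. With $q=p^e$, we have $\HK_e(R)=\ell_q(f_1,\dots,f_c)$.

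\emph{Step 1: choice of coordinates.} Let $Q$ be the quadratic part of $f_c$, and let $B$ be its polar form on $K^{d+c}$. We claim that there is a vector $\xi\neq0$ with $Q(\xi)=0$ such that $\xi^\perp=\ker B(\xi,\cdot)$ has dimension at least $d+1$. If $c\geq2$, any nontrivial zero of $Q$ will do, since $\xi^\perp$ has codimension at most one. If $c=1$, the claim says that $Q$ is degenerate. This holds by Proposition \ref{pr:normal}(a), because $R$ is not an $A_1$ singularity.

As $B(\xi,\xi)=2Q(\xi)=0$, there is a subspace $E$ of dimension $d+1$ with $\xi\in E\subset\xi^\perp$. Take linear coordinates $x=(x_0,\dots,x_d)$ and $y=(y_1,\dots,y_{c-1})$ such that $E=\{y=0\}$ and $\xi$ spans the $x_d$-axis. We have $Q(\eta+\lambda\xi)=Q(\eta)$ for all $\eta\in E$ and $\lambda\in K$, so the form $Q(x,0)$ does not involve $x_d$.

\emph{Step 2: deformation to a hypersurface.} Let $L=\overline{K(t)}$, and put $F_i=f_i+ty_i$ for $1\leq i<c$. The elements $x_0,\dots,x_d,F_1,\dots,F_{c-1}$ are coordinates on $L[[x,y]]$, so
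\[
L[[x,y]]/(F_1,\dots,F_{c-1})=L[[x]].
\]
In this quotient $y_i=-f_i/t$ has order at least two. Hence the image $f\in L[[x]]$ of $f_c$ has order at least two, and its quadratic part is $Q(x,0)$. By Lemma \ref{lm:usc},
\[
\HK_e(R)\geq\ell_q(F_1,\dots,F_{c-1},f_c)=\ell_q(f).
\]

\emph{Step 3: deformation to $A_2$.} Let $s$ be a new indeterminate, and consider $f+sP_d$ over $\overline{L(s)}$. Its quadratic part $Q(x,0)+sQ_{d-1}$ is a nondegenerate form in $x_0,\dots,x_{d-1}$, by Step 1 and Lemma \ref{lm:forms}(b). Its coefficient of $x_d^3$ lies in $s+L$, so it is nonzero. Thus $f+sP_d\sim P_d$ by Proposition \ref{pr:normal}(b), and Lemma \ref{lm:usc} gives
\[
\ell_q(f)\geq\ell_q(f+sP_d)=\ell_q(P_d)=\HK_e(S_{p,d}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Let $R$ be a non-regular complete intersection of characteristic $p>0$ and dimension $d\geq2$. If $R$ is an $A_1$ singularity, then $\eHK{R}=\eHK{R_{p,d}}$. Otherwise,
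\[
\eHK{R}\geq\eHK{S_{p,d}}>\eHK{R_{p,d}}.
\]
\end{corollary}
\begin{proof}
The first assertion holds because the Hilbert--Kunz function is unchanged by completion and by extension of the coefficient field. For the second, divide the inequality of Theorem \ref{th:deform} by $p^{ed}$, let $e\to\infty$, and apply Theorem \ref{th:strict}.
\end{proof}

\begin{remarks}
The hypothesis $d\geq2$ is what allows us to split off $uv$ in \eqref{eq:rec}, and it is necessary. For $d=1$, the colengths $2q-1$ and $2q$ found in Lemma \ref{lm:compare} both give Hilbert--Kunz multiplicity $2$.

In \cite{CR25} the first alternative is written as $\widehat R\cong R_{p,d}\,\widehat\otimes_{\mathbb{F}_p}k$, and the proofs there begin by making the residue field algebraically closed. The isomorphism has to be understood after such an extension, as it is here. For example, $\mathbb{F}_3[[x_0,\dots,x_3]]/(x_0x_1+x_2^2+x_3^2)$ becomes isomorphic to $R_{3,3}$ over $\mathbb{F}_9$, so the two rings have the same Hilbert--Kunz function. They are not isomorphic, since their projectivised tangent cones have $10$ and $16$ points over $\mathbb{F}_3$, respectively.
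\end{remarks}

\end{document}
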